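\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\title{Rigorous bounds on the Lyapunov spectra of Coulombic and gravitational sheet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper bounds on the equilibrium average of $\lambda_S$, the sum of the positive Lyapunov exponents of $N$ parallel sheets. For the periodic gravitational system in the Vlasov scaling, $\lambda_S/N\le CN^{-1/4}\ln N$ at every temperature, including the critical one. The same bound holds at fixed energy with free boundaries, so the numerically reported law $\lambda_S/N\propto N^{-1/5}$ cannot be asymptotic. For the periodic Coulombic system at temperature $T$, $\lambda_S/N\le CT^{-1/8}\ln 2T$, uniformly in the thermodynamic limit. We also show that the Coulombic spectrum vanishes up to $4/3$ of the energy at which crossings begin, and that hyperbolic orbits exist immediately above that value. No ergodicity or decay of time correlations is assumed.
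\end{abstract}

\maketitle

\section{Introduction}

Parallel sheets of mass or charge are among the simplest many-body systems with long-range forces. Their motion is solvable between crossings, which has made them a standard setting for relating microscopic chaos to relaxation. The usual measure of that chaos is the sum $\lambda_S$ of the positive Lyapunov characteristic exponents (LCEs), which estimates the Kolmogorov--Sinai entropy \cite{Pesin}.

What is known about $\lambda_S$ in these systems comes from simulation. For gravitating sheets with free boundaries, Benettin, Froeschle and Scheidecker found linear growth with $N$ \cite{BFS}. Larger systems were studied in Ref.~\cite{MPT} and by Tsuchiya and Gouda, who reached $N=256$ and reported $\lambda_S/N\propto N^{-1/5}$ \cite{TG}. Kumar and Miller derived the exact tangent dynamics of the periodic Coulombic and gravitational systems and computed their spectra for $5\le N\le20$ \cite{KM}. They observed that the exponents resemble scaled copies of the largest one and that a plateau develops at high energy as $N$ grows. They also proposed using LCEs to look for phase transitions. A transition was later found in the periodic gravitational gas \cite{KMP}.

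Analytical predictions exist for smooth mean-field models, such as the $N^{-1/3}$ law for the largest LCE of a homogeneous phase \cite{Firpo}; see also Ref.~\cite{Ginelli}. These rest on stochastic approximations of the tangent dynamics. Such approximations are difficult to justify, because an LCE is defined by letting $t\to\infty$ at fixed $N$, whereas mean-field approximations hold for limited times. For sheets there is the further difficulty that the curvature of the potential contains delta functions. We know of no earlier proof that $\lambda_S=o(N)$ for these systems.

In this paper we prove power-law bounds on $\lambda_S/N$ for the exact dynamics. We construct a metric on the tangent space in which volumes grow slowly on average. Since the growth rate is a function of the phase point, only equal-time equilibrium estimates are needed. We also find the exact energy at which the Coulombic system ceases to be regular, previously estimated numerically for $N=3$ \cite{KM3}.

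Section~\ref{model} fixes the models and units. Section~\ref{lce} gives two general inequalities for tangent vectors. Section~\ref{nbody} constructs the metric and collects the results as Theorems~\ref{t1} and \ref{t2}. Section~\ref{disc} compares them with the simulations.

\section{Model}\label{model}

For sheets of unit mass on a ring of length $\ell$, let
\begin{align}
H&=\tfrac12\sum_j v_j^2+V,\qquad V=\epsilon\sum_{j<k}W(x_j-x_k),\\
W(y)&=\frac{\sigma}{2}\Big(|y|-\frac{y^2}{\ell}\Big),\qquad |y|\le\ell .
\end{align}
Here $\sigma=1$ for gravity and $\sigma=-1$ for the Coulombic system. This is the Hamiltonian of Ref.~\cite{KM} with $\ell=2L$ and $\kappa=-\sigma\epsilon/2$. We have $|W'|\le\frac12$ and $W''=\sigma(\delta-1/\ell)$, and we set $W'(0)=0$. The squared characteristic frequency is $\rho_0=\epsilon N/\ell$. By \emph{standard units} we mean $\epsilon=1$ and $\ell=N$.

The symbol $\E$ denotes the Gibbs average over velocities and relative positions. We rescale so that the temperature is $1$. The velocities are then independent of each other and of the positions, with standard Gaussian density $M(v)$. We treat three cases, always with $N\ge2$ and $\epsilon\le1$.

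\textbf{(C)} Coulombic: $\rho_0=1$ and $\ell\ge2$. Temperature $T$ in standard units corresponds to $\epsilon=T^{-1/2}$ and $\ell=N/\sqrt T$, with the same unit of time.

\textbf{(G)} Periodic gravitational: $\ell=2$ and $\epsilon=2\rho_0/N$, with $\rho_0$ in a fixed compact subset of $(0,\infty)$. Temperature $T=\theta N^2$ in standard units corresponds to $\rho_0=1/(4\theta)$, with rates multiplied by $\sqrt{\rho_0}$. The transition of Ref.~\cite{KMP} is at $\rho_0=\pi^2$.

\textbf{(F)} Free-boundary gravitational: $\ell=\infty$, $\rho_0=0$ and $\epsilon=1/N$.

Constants $C,c>0$ are absolute, except that in (G) they may depend on the compact set. We write
\begin{equation}
\mu=\epsilon^{1/4},\qquad \LL=\ln(2/\epsilon).
\end{equation}

In the Coulombic system it is useful to label the sheets cyclically and put $u_j=x_j-j\ell/N-\mathrm{const}$, with $\sum u_j=0$. In these variables $V$ is quadratic with its minimum at equal spacing. For $\rho_0=1$ the potential and the forces are
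\begin{equation}\label{harm}
V-V_{\min}=\tfrac12\sum_j u_j^2,\qquad F_j=-u_j .
\end{equation}

\section{Lyapunov Characteristic Exponents}\label{lce}

\subsection{Theoretical overview}

By Liouville's theorem, the mean sum per unit time of $h/|v_k-v_j|$ over the crossings of sheets $j$ and $k$ equals
\begin{equation}\label{flux}
\E\,[\,h\,\delta(x_k-x_j)\,]
\end{equation}
for $h\ge0$. The total crossing rate is therefore finite. As for billiards \cite{CFS}, almost every orbit has only binary transversal crossings, finitely many in bounded time.

A tangent vector $(\xi,\eta)$ obeys \cite{BFS,KM}
\begin{gather}
\dot\xi=\eta,\qquad\dot\eta=A\xi,\\
A_{jk}=\epsilon W''(x_k-x_j)\ \ (k\ne j),\qquad A_{jj}=-\sum_{k\ne j}A_{jk}.\nonumber
\end{gather}
A crossing changes the logarithm of its norm by at most $2\epsilon/|v_k-v_j|$, and the sum of these terms has finite mean by Eq.~(\ref{flux}). Oseledec's theorem \cite{Ose} thus gives exponents $\lambda_1\ge\dots\ge\lambda_{2N}$ almost everywhere, possibly depending on the orbit. The sum $\lambda_S$ is the largest exponential growth rate of a $p$-volume, maximized over $p$.

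\subsection{Analytical approach}

Let $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$ be the trace and Hilbert--Schmidt norms. The first lemma is the familiar principle behind adapted (Lyapunov) metrics \cite{Pesin}.

\begin{lemma}\label{vol}
Choose linear coordinates $\zeta$ on the tangent space, depending measurably on the phase point. Suppose that $\dot\zeta=P\zeta$ between crossings and $\zeta\mapsto(1+J)\zeta$ at crossings. Then $\E\lambda_S$ is at most $\E\|\frac12(P+P^T)\|_{\rm tr}$ plus the mean sum of $\|J\|_{\rm tr}$ per unit time.
\end{lemma}

\emph{Proof.} Between crossings, the logarithmic derivative of a $p$-volume is the trace of $\frac12(P+P^T)$ on a subspace, which is at most its trace norm. A jump multiplies the volume by at most $\prod_i(1+s_i)\le e^{\|J\|_{\rm tr}}$, where the $s_i$ are the singular values of $J$. Almost every orbit returns infinitely often to a set where the coordinate change and its inverse are bounded. Evaluate the growth rates along these returns, apply Birkhoff's theorem, and average. $\square$

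The second lemma gives a metric for a single sheet. For $X\in\mathbb R^2$ set
\begin{equation}\label{Q}
\Gamma=1+|X|^2,\qquad Q(\zeta)=\frac{|\zeta|^2}{\Gamma}+(X\wedge\zeta)^2 .
\end{equation}
The eigenvalues of $Q$ are $1/\Gamma$ along $X$ and $\Gamma-1+1/\Gamma\in[\frac34\Gamma,\Gamma]$ across it.

\begin{lemma}\label{met}
Let $S=\left(\begin{smallmatrix}0&1\\a&0\end{smallmatrix}\right)$ and $\dot X=SX+\alpha X+\beta$, with $a,\alpha$ scalars and $\beta$ a vector. If $\dot\zeta=S\zeta$, then
\begin{equation}\label{Om}
\Big|\frac{d}{dt}Q(\zeta)\Big|\le C\Omega\,Q(\zeta),\quad
\Omega=\frac{1+|a|}{\Gamma}+|\alpha|+|\beta|\sqrt\Gamma .
\end{equation}
\end{lemma}

\emph{Proof.} Since $S$ is traceless, the derivative of $X\wedge\zeta$ is $\alpha X\wedge\zeta+\beta\wedge\zeta$. Using $|\zeta|^2\le\Gamma Q$, all terms in $\dot Q$ containing $\alpha$ or $\beta$ are bounded by $C(|\alpha|+|\beta|\sqrt\Gamma)Q$. The remaining terms are
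\[
2\,\zeta\cdot S\zeta/\Gamma-2|\zeta|^2\,X\cdot SX/\Gamma^2 .
\]
Let $\zeta_1,\zeta_2$ be the components along and across $X$, so that $\zeta_1^2\le\Gamma Q$ and $\zeta_2^2\le4Q/(3\Gamma)$. The coefficient of $\zeta_1^2$ is $2S_{11}/\Gamma^2$, with $S_{11}$ taken in this frame. The other coefficients are at most $C(1+|a|)/\Gamma$ in magnitude. $\square$

\section{$N$-body Analysis}\label{nbody}

\subsection{Equilibrium fluctuations}

Fix a sheet $j$, let $F$ be the force on it, and write $y_k=x_k-x_j$ and $w_k=v_k-v_j$. Sums over $k$ exclude $j$. The \emph{window} is the set $|y|\le1$; in (G) it is the whole ring. Suppose it contains $n$ other sheets, and let $F_{\rm out}$ be the force on $j$ from the sheets outside it.

Let $\E'$ be the average conditioned on $v_j$, on the labels of the sheets inside, and on the $y_k$ of the sheets outside. The letter $K$ stands for any quantity of the form
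\[
K=C(1+|v_j|)^C\exp[C(\epsilon n+|F_{\rm out}|)].
\]
We write $Z=\OO(\varepsilon)$ if $\E'Z^2\le K\varepsilon^2$.

All moments of $K$ are bounded uniformly in $N$ and $\epsilon$. In (G) and (F) this is clear, since $\epsilon n+|F_{\rm out}|\le C$. In (C), Eq.~(\ref{harm}) shows that $u$ is a standard Gaussian vector on a hyperplane, conditioned on the convex set $u_{i+1}-u_i\ge-\epsilon$. Cyclic symmetry gives $\E u_i=0$. By the Brascamp--Lieb inequality \cite{BL}, multiplying a standard Gaussian by a log-concave weight leaves each coordinate with variance at most $1$. Applying this to the exponential tilts of the law gives $\E e^{tu_i}\le e^{t^2/2}$. If $r$ sheets lie within unit distance ahead of $j$, then $u_j-u_{j+r}\ge r\epsilon-1$, and similarly behind it. Hence $\epsilon n$ and $|F_{\rm out}|\le|u_j|+\epsilon n$ have uniform Gaussian tails.

Define the potential of the other sheets and its relative gradient by
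\begin{align}
\Psi(y)&=\epsilon\sum_k[W(y-y_k)-W(y_k)],\\
U(y)&=\Psi'(y)+F=\epsilon\sum_k\omega_k(y),
\end{align}
where $\omega_k(y)=W'(y-y_k)+W'(y_k)$. For $y$ in the window, $\sigma\omega_k(y)+y/\ell$ equals $\operatorname{sgn}y$ if $y_k$ lies between $0$ and $y$, and vanishes otherwise. There we also have $|\Psi'|\le|F_{\rm out}|+\epsilon n+\rho_0$, so $e^{\pm\Psi}\le K$.

Let $\nu$ be the probability measure on $\{|y|\le1\}\times\mathbb R$ with density proportional to $e^{-\Psi}M$. For a sheet $k$ inside the window, let $\nu_k$ be the conditional law of $z_k=(y_k,v_k)$ given also all the other sheets. Because $W$ is Lipschitz, $\nu_k$ differs from $\nu$ by a factor $e^{O(\epsilon)}$. Omitting one more sheet from the potential also changes $\nu_k$ by such a factor. All these densities are at most $KM(v)$, so any two sheets inside have joint density at most $KM(v)M(v')$. In particular,
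\begin{equation}\label{U2}
\E'U(y)^2\le K(y^2+\epsilon),
\end{equation}
and the same holds with one term of $U$ omitted.

Take $\chi(y)=1$ in (G) and $\chi(y)=(1-|y|)_+$ otherwise. We compare the sheets in the window with the Boltzmann distribution of their own instantaneous potential:
\begin{gather}
\rho=\frac{\epsilon\sum_k\chi(y_k)}{\int\chi e^{-\Psi}dy},\qquad \Pi(y,v)=\rho\,e^{-\Psi(y)}M(v),\\
\Delta[h]=\epsilon\sum_kh(z_k)-\int h\,\Pi\,dy\,dv .
\end{gather}
Test functions are supported in the window, and $\|\cdot\|_p$ is the $L^p$ norm for $M(v)\,dy\,dv$. Note that $0\le\rho\le K$ and $\Delta[\chi]=0$. The next proof uses conditional centering, an idea due to Chatterjee \cite{Chat} that works at any temperature.

\begin{lemma}\label{fl}
If $g$ depends only on $y$, $v$ and $v_j$, then
\begin{align*}
\Delta[g]&=\OO(\sqrt\epsilon\,\|g\|_2),\\
\Delta[Ug]&=\OO\big(\sqrt\epsilon\,\{\|(|y|+\sqrt\epsilon)g\|_2+\|g\|_1\}\big).
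\end{align*}
\end{lemma}

\emph{Proof.} Let $h=g$ or $h=Ug$, and let $h_k$ be $h$ with sheet $k$ omitted from $U$. Then $|h_k|\le K|g|$, and each omission changes $h$ by at most $\epsilon|g|$. For $k$ inside the window put $D_k=h_k(z_k)-\nu_k(h_k)$. It has mean zero given the other sheets, and $\E'D_k^2\le K\E'\|h_k\|_2^2$.

For $l\ne k$, obtain $D_l^k$ from $D_l$ by omitting sheet $k$ from both $h_l$ and $\nu_l$. It does not depend on $z_k$, so $\E'D_kD_l^k=0$. Moreover,
\begin{align*}
|D_k|&\le K(|g(z_k)|+\|g\|_1),\\
|D_l-D_l^k|&\le K\epsilon(|g(z_l)|+\|g\|_1).
\end{align*}
Thus $|\E'D_kD_l|\le K\epsilon\|g\|_1^2$. Since $\epsilon n\le K$,
\[
\E'\Big(\epsilon\sum_kD_k\Big)^2\le K\epsilon\Big(\max_k\E'\|h_k\|_2^2+\|g\|_1^2\Big).
\]
Replacing $h_k,\nu_k$ by $h,\nu$ changes $\epsilon\sum D_k$ by at most
\begin{equation}\label{small}
K\epsilon^2\sum_k(|g(z_k)|+\|g\|_1)=\OO(\epsilon\|g\|_1+\epsilon^{3/2}\|g\|_2).
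\end{equation}
With Eq.~(\ref{U2}), this proves both bounds for $D[h]=\epsilon\sum h(z_k)-\epsilon n\,\nu(h)$. Finally,
\[
\Delta[h]=D[h]-D[\chi]\,\nu(h)/\nu(\chi),
\]
where $D[\chi]=\OO(\sqrt\epsilon)$ and $|\nu(h)/\nu(\chi)|\le K\|g\|_1$. $\square$

\subsection{Equations of motion}

At fixed $y$ we have $\dot\Psi=v_jU+\mathcal E$, where $\mathcal E(y)=-\epsilon\sum_kv_k\omega_k(y)$. Given the positions, $\mathcal E(y)$ is a centered Gaussian of variance at most $2\epsilon^2(n+N/\ell^2)$. Hence $\mathcal E(y)=\OO(\sqrt\epsilon)$. Define $\mathcal E_\rho=\dot\rho-\rho Fv_j$. Then
\begin{gather*}
\partial_t\Pi=v_j\partial_y\Pi+(\mathcal E_\rho-\rho\mathcal E)e^{-\Psi}M,\\
v\,\partial_y\Pi-\Psi'\partial_v\Pi=0 .
\end{gather*}
The sheets obey $\dot y_k=w_k$ and $\dot w_k=-U(y_k)-\epsilon W'(y_k)$. For $g=g(y,w)$ with $w=v-v_j$, integration by parts therefore gives the exact identity
\begin{align}
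\frac{d}{dt}\Delta[g]={}&\Delta[w\,\partial_yg-U\partial_wg]
-\int g\,(\mathcal E_\rho-\rho\mathcal E)e^{-\Psi}M\nonumber\\
&-\epsilon^2\sum_kW'(y_k)\,\partial_wg(y_k,w_k).\label{tr}
\end{align}
Here $\partial_y$ is a distributional derivative. The functions used below are continuous at $|y|=1$ and can jump only at $y=0$.

Taking $g=\chi$ makes the left side vanish, and Lemma~\ref{fl} gives $\mathcal E_\rho=\OO(\sqrt\epsilon)$. By Minkowski's inequality, the integral in Eq.~(\ref{tr}) is then $\OO(\sqrt\epsilon\|g\|_1)$ for every $g$.

Next take $g=\psi(y)=\frac12\operatorname{sgn}(y)(1-|y|)_+^2$, for which $\psi'=\delta-(1-|y|)_+$. We obtain
\[
\frac{d}{dt}\Delta[\psi]=\epsilon\sum_kw_k\delta(y_k)+\rho v_j+\OO(\sqrt\epsilon).
\]
Direct differentiation of the force gives
\[
\dot F=\sigma\epsilon\sum_kw_k\delta(y_k)+\sigma\rho_0v_j+\OO(\sqrt\epsilon).
\]
The jumps thus cancel in $f=F-\sigma\Delta[\psi]$, and $f-F=\OO(\sqrt\epsilon)$. Put $a=\sigma(\rho_0-\rho)$ and, from now on, $v=v_j$. We have shown that
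\begin{equation}\label{ode}
\dot v=f+Z_1,\quad \dot f=av+Z_2,\quad\dot\rho=\rho fv+Z_3,
\end{equation}
with $Z=|Z_1|+|Z_2|+|Z_3|=\OO(\sqrt\epsilon)$. The variables $f$, $\rho$ and $a$ depend on the positions only. They are bounded by $K$, and by $C$ in cases (G) and (F).

\subsection{Time evolution of tangent-space vectors}

We now remove most of the delta functions from $A$. Let $\hat w=\max(|w|,\sqrt\epsilon)$, $d=\min(1,\hat w)$, and
\begin{equation}
b(y,w)=\frac{w}{\hat w^2}\,\psi(y/d),\qquad q(w)=\frac{w^2}{\hat w^2}.
\end{equation}
Then $w\,\partial_yb=q\,\delta(y)+r$, with $r=-(q/d)(1-|y|/d)_+$. Each of $b$, $r$ and $d\,\partial_wb$ is supported in $|y|\le d$ and bounded by $C/d$. On that support $|y|+\sqrt\epsilon\le2d$, and the Maxwellian average of $1/d$ is at most $C\LL$. Hence $\|b\|_1\le C$ and
\begin{equation}\label{norms}
\|b\|_2^2+\|r\|_2^2+\|(|y|+\sqrt\epsilon)\partial_wb\|_2^2+\|\partial_wb\|_1\le C\LL .
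\end{equation}
The Maxwellian average of $1-q$ is at most $2\sqrt\epsilon$. Equations~(\ref{small}), (\ref{tr}) and (\ref{norms}) and Lemma~\ref{fl} now give
\begin{equation}\label{db}
\frac{d}{dt}\Delta[b]=\epsilon\sum_kq(w_k)\delta(y_k)-\rho+\OO(\sqrt\epsilon\,\LL).
\end{equation}

Carry out this construction for every $j$, and define a matrix $B$ by
\[
B_{jj}=-\sigma\Delta[b],\qquad B_{jk}=\sigma\epsilon\,b(y_k,w_k).
\]
It is symmetric because $b(-y,-w)=b(y,w)$. Comparing entries, we find
\begin{gather}
A=\dot B+\operatorname{diag}(a_j)+R+A^{\rm s},\label{dec}\\
A^{\rm s}=-\sigma\epsilon\sum_{j<k}(1-q)\,\delta(x_k-x_j)(\mathbf e_j-\mathbf e_k)(\mathbf e_j-\mathbf e_k)^T,\nonumber
\end{gather}
where $q=q(v_k-v_j)$ and the $\mathbf e_j$ are unit vectors. The matrix $A^{\rm s}$ contains only the slow crossings, those with $|v_k-v_j|<\sqrt\epsilon$. Equation~(\ref{db}) gives $R_{jj}=\OO(\sqrt\epsilon\,\LL)$. For $k\ne j$,
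\[
R_{jk}=-\sigma\epsilon\big[1/\ell+r-(U+\epsilon W')\partial_wb\big]_{(y_k,w_k)} .
\]
Equations~(\ref{U2}) and (\ref{norms}) and the bound $\nu_k\le KM$ imply, for each row,
\begin{equation}\label{rows}
\E'\Big[B_{jj}^2+R_{jj}^2+\sum_{k\ne j}(B_{jk}^2+R_{jk}^2)\Big]\le K\epsilon\LL^2 .
\end{equation}
In the variable $\tilde\eta=\eta-B\xi$, the tangent equations become
\begin{equation}\label{new}
\begin{aligned}
\dot\xi&=\tilde\eta+B\xi,\\
\dot{\tilde\eta}&=\big[\operatorname{diag}(a_j)+R-B^2+A^{\rm s}\big]\xi-B\tilde\eta .
\end{aligned}
\end{equation}

\subsection{$p$-volume and Lyapunov spectrum}

Give each sheet a vector $X_j$, by the same rule for all sheets, that is absolutely continuous along orbits and satisfies $\Gamma_j\le K/\mu$. Measure tangent vectors by $\sum_jQ_j(\xi_j,\tilde\eta_j)$, with $Q_j$ as in Eq.~(\ref{Q}). We claim that
\begin{equation}\label{master}
\E\lambda_S/N\le C\,\E\Omega+C\mu\LL ,
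\end{equation}
where $\Omega$ is the single-sheet quantity in Eq.~(\ref{Om}).

Apply Lemma~\ref{vol} in orthonormal coordinates for this metric. By Lemma~\ref{met}, the uncoupled part of Eq.~(\ref{new}) contributes at most $CN\,\E\Omega$.

Let $G=\operatorname{diag}(\Gamma_j^{1/2})$. Since $\|Q_j^{\pm1}\|\le\Gamma_j$, the terms with $B$ and $R$ contribute at most the mean of
\[
2\|GBG\|_{\rm tr}+\|GRG\|_{\rm tr}+\|GB^2G\|_{\rm tr}.
\]
H\"older's inequality for matrices gives
\[
\|GRG\|_{\rm tr}\le\Big(\sum_j\Gamma_j^2\Big)^{1/2}\|R\|_{\rm HS},
\]
and likewise for $B$. By Eq.~(\ref{rows}) and the Cauchy--Schwarz inequality, both have mean at most $CN\sqrt\epsilon\,\LL/\mu=CN\mu\LL$. The last term equals $\sum_{j,k}\Gamma_jB_{jk}^2$, with mean at most $CN\epsilon\LL^2/\mu\le CN\mu\LL$.

Only slow crossings produce jumps, and for these
\[
\|J\|_{\rm tr}\le\epsilon(\Gamma_j+\Gamma_k)/|v_k-v_j|.
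\]
By Eq.~(\ref{flux}) and $\nu_k\le KM$, their mean sum per unit time is at most $CN\sqrt\epsilon/\mu=CN\mu$. This proves Eq.~(\ref{master}).

It remains to choose $X$ so that $\E\Omega\le C\mu\LL$. We use the fact that, by stationarity, the derivative of an integrable function that is absolutely continuous along orbits has mean zero whenever it is integrable.

\subsubsection{Coulombic system}

Take the constant vector $X=(\mu^{-1/2},0)$, with $\alpha=0$ and $\beta=-SX$. Then $\Omega\le C(\mu+|a|/\mu)$, so it suffices to show that $\E a^2\le C\epsilon\LL$.

We first bound the force. Write $N=\sum n_i$ with $\lceil1/\epsilon\rceil\le n_i<2\lceil1/\epsilon\rceil$, and divide the ring into arcs of lengths $n_i\epsilon\le4$. There are at most $\ell$ arcs. Under the law $\E_0$ of independent uniform positions, the probability that arc $i$ contains exactly $n_i$ sheets for every $i$ is
\[
N!\prod_i\frac{(n_i/N)^{n_i}}{n_i!}\ge\prod_i\frac1{e\sqrt{n_i}}\ge e^{-C\ell\LL}.
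\]
On this event the ordered positions in each arc are uniform order statistics. Each has mean-square distance at most $C\epsilon$ from the corresponding site of a lattice of spacing $\epsilon$. By Eq.~(\ref{harm}), the conditional mean of $V-V_{\min}$ is at most $CN\epsilon=C\ell$. Nonnegativity of relative entropy and Jensen's inequality now give
\[
\E(V-V_{\min})\le-\ln\E_0e^{-(V-V_{\min})}\le C\ell\LL .
\]
Therefore $\E F^2\le C\epsilon\LL$, and so $\E f^2\le C\epsilon\LL$.

Now differentiate $vfa$ using Eq.~(\ref{ode}), with $a=\rho-1$. Since $v$ is independent of the positions,
\[
\E a^2+\E(2\rho-1)f^2=-\E(faZ_1+vaZ_2+vfZ_3).
\]
As $\rho\ge0$, it follows that
\[
\E a^2\le\E f^2+C\sqrt\epsilon\,\big[(\E a^2)^{1/2}+(\E f^2)^{1/2}\big].
\]
Hence $\E a^2\le C\epsilon\LL$, as required.

\subsubsection{Gravitational system}

Here $a$ need not be small. However, Eq.~(\ref{ode}) shows that $(v,f)$ nearly solves the uncoupled tangent equation, so we align $X$ with it.

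\emph{Case (F).} Take $X=(v,f)/\sqrt\mu$, so that $\alpha=0$ and $\beta=(Z_1,Z_2)/\sqrt\mu$. Then $\E|\beta|\sqrt\Gamma\le C\sqrt\epsilon/\mu=C\mu$. Integration over $v$ gives
\[
\E\,\Gamma^{-1}\le C\mu\,\E(\mu+f^2)^{-1/2}.
\]
The force on the $i$th sheet from the left is $(N+1-2i)/(2N)$. Thus $F$ is uniform on this grid and $\E(\mu+F^2)^{-1/2}\le C\LL$. The function $(\mu+x^2)^{-1/2}$ has Lipschitz constant at most $1/\mu$, so replacing $F$ by $f$ costs at most $C\sqrt\epsilon/\mu$. Therefore $\E\Omega\le C\mu\LL$.

\emph{Case (G).} At and above the critical temperature $f$ is small, and $(v,f)$ must be normalized. In this case $c\le\rho\le C$. Put $\gamma=\ln(\rho/\rho_0)$ and
\[
I=\tfrac12f^2+\rho-\rho_0-\rho_0\gamma,\qquad m=(I+\epsilon)^{1/2}.
\]
The quantity $I$ is the first integral of the Lane--Emden equation used in Ref.~\cite{KMP}. The amplitude $m$ is comparable to $|f|+|a|+\mu^2$, and both $m$ and $|\gamma|/m$ are at most $C$. Equation~(\ref{ode}) gives $\dot I=fZ_2+(1-\rho_0/\rho)Z_3$, so $|\dot m|\le CZ$.

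For a sufficiently large constant $C_0$, the quantity
\[
s^2=v^2-2\gamma+C_0m
\]
is comparable to $v^2+m$. Its derivative is $2vZ_1-2Z_3/\rho+C_0\dot m$, which is at most $C(1+|v|)Z$ in magnitude.

Take $X=(v,f)/(s\sqrt\mu)$. Then $\Gamma\le C/\mu$, $\alpha=-\dot s/s$ and $\beta=(Z_1,Z_2)/(s\sqrt\mu)$. Using $s\ge c(|v|+\mu)$ and $\E'Z\le C(1+|v|)^C\mu^2$, we find
\begin{align*}
\E|\alpha|&\le C\mu^2\,\E\frac{(1+|v|)^C}{v^2+\mu^2}\le C\mu,\\
\E|\beta|\sqrt\Gamma&\le C\mu\,\E\frac{(1+|v|)^C}{|v|+\mu}\le C\mu\LL .
\end{align*}
Also $\Gamma^{-1}\le C\mu+C\mu m/(\mu m+v^2+f^2)$. With $\Sigma=(\mu m+f^2)^{1/2}$, integration over $v$ gives
\begin{equation}\label{gam}
\E\,\Gamma^{-1}\le C\mu+C\mu\,\E(m/\Sigma).
\end{equation}

To bound the last average, consider
\[
\Theta=v\,\frac am\,\operatorname{arsinh}\frac{f}{\sqrt{\mu m}} .
\]
The last factor is at most $C\LL$ in magnitude, and its derivative is $[\dot f-f\dot m/(2m)]/\Sigma$. Furthermore, $m\ge\mu^2$, $\Sigma\ge\mu^{3/2}$ and $|\frac{d}{dt}(a/m)|\le C(|v|+Z/\mu^2)$. Consequently,
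\[
\Big|\dot\Theta-\frac{v^2a^2}{m\Sigma}\Big|\le C\LL(1+v^2)(1+Z/\mu^2).
\]
Since $\E\dot\Theta=0$, we obtain $\E[a^2/(m\Sigma)]\le C\LL$. Finally, $m^2\le C(a^2+f^2+\epsilon)$ and $(f^2+\epsilon)/(m\Sigma)\le C$. Thus $\E(m/\Sigma)\le C\LL$, and Eq.~(\ref{gam}) yields $\E\Omega\le C\mu\LL$.

In all three cases we have now proved
\begin{equation}\label{main}
\E\lambda_S/N\le C\epsilon^{1/4}\ln(2/\epsilon).
\end{equation}

\subsection{Coulombic system at low energy}\label{low}

Use standard units, with $N\ge3$, zero total momentum and $E=H-V_{\min}$. If the sheets are relabeled at each crossing, then $\ddot u=-u$ with elastic reflections at the walls $\mathbf n_j\cdot u=-1/\sqrt2$, where $\mathbf n_j=(\mathbf e_{j+1}-\mathbf e_j)/\sqrt2$.

Let $E_j=\frac12[(\mathbf n_j\cdot u)^2+(\mathbf n_j\cdot\dot u)^2]$. A transversal impact on wall $j$ requires $E_j>\frac14$, so crossings begin at $E=\frac14$. Distinct normals have inner product $0$ or $-\frac12$, which implies
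\[
E_j+E_k\le\tfrac32E\qquad(j\ne k).
\]
If $E\le\frac13$ and $E_j>\frac14$, then every other $E_k$ is below $\frac14$. Both the harmonic motion and reflection in wall $j$ conserve $E_j$, so no other wall is ever reached. The motion separates into harmonic oscillators and at most one impact oscillator, whose period is smooth in $E_j$. Tangent vectors therefore grow at most linearly.

Above $E=\frac13$, keep all sheets at rest except three neighbors, and set
\[
(u_1,u_2,u_3)=y_1\frac{(1,-2,1)}{\sqrt6}+y_2\frac{(1,0,-1)}{\sqrt2}.
\]
The two inner walls are $\pm\sqrt3\,y_1+y_2=\sqrt2$. For $2\pi/3<\tau<\pi$ put $\varkappa=\sqrt2/(1-2\cos\tau)$, and for $|t|\le\tau/2$ let
\[
y_1=\sqrt3\,\varkappa\sin\tfrac\tau2\,\sin t,\qquad y_2=-\varkappa\cos\tfrac\tau2\,\cos t .
\]
This arc meets the two walls perpendicularly at its ends, with speed $\varkappa\sin\tau$. It does not meet them in between, because a sinusoid of zero mean stays below a positive level for longer than $\pi$. Its energy
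\begin{equation}\label{Etau}
E=\frac{2-\cos\tau}{(1-2\cos\tau)^2}
\end{equation}
covers the interval $(\frac13,\frac58)$. The other gaps stay open: for $N\ge4$ we have $|u_1|,|u_3|\le\sqrt{4E/3}<1$, and for $N=3$ the third gap is $1+\sqrt2\,y_2>\frac12$. The arc is thus retraced periodically.

On each wall, use the tangential position and velocity as coordinates, oriented toward the common vertex. The position of the endpoint, measured from the foot of the normal through the origin, is $-\sqrt3\,\varkappa/2$. At fixed energy, an infinitesimal displacement $\xi$ along the wall therefore changes the speed by $\sqrt3\,\xi/(2\sin\tau)$. After time $\tau$, the displacement along the other wall is
\[
\tfrac12\xi\cos\tau-\tfrac{\sqrt3}{2}\sin\tau\,\frac{\sqrt3\,\xi}{2\sin\tau}
=\Big(\tfrac12\cos\tau-\tfrac34\Big)\xi .
\]
The wall-to-wall map preserves area and is reversible, so its linearization has equal diagonal entries. Its trace is $\cos\tau-\frac32<-2$, and the orbit has the positive exponent
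\begin{equation}\label{po}
\lambda=\tau^{-1}\operatorname{arcosh}\big(\tfrac34-\tfrac12\cos\tau\big).
\end{equation}

\subsection{Results}

\begin{theorem}\label{t1}
(a) Consider the periodic gravitational system in standard units at temperature $T=\theta N^2$. Uniformly for $\theta$ in any compact subset of $(0,\infty)$ and for all large $N$,
\[
\E\lambda_S/N\le CN^{-1/4}\ln N .
\]
(b) For the free-boundary gravitational system with fixed total mass and fixed internal energy, the same bound holds for the microcanonical average.

(c) For the periodic Coulombic system in standard units, there is an absolute constant $C$ such that, whenever $T\ge1$ and $N\ge2\sqrt T$,
\[
\E\lambda_S/N\le CT^{-1/8}\ln2T .
\]
\end{theorem}

\emph{Proof.} Parts (a) and (c) are Eq.~(\ref{main}) in standard units. For (b), let $E$ be the value of $H$ in the center-of-mass frame in case (F). The scaling $x\to cx$, $t\to\sqrt c\,t$ shows that the microcanonical average at energy $E$ is $\bar\lambda\,(E/N)^{-1/2}$, with $\bar\lambda$ independent of $E$. Fixed physical mass and energy correspond to fixed $E/N$. The Gibbs mean of $E$ is $3(N-1)/2$, so Jensen's inequality gives $\E\lambda_S\ge\sqrt{2/3}\,\bar\lambda$. Now apply Eq.~(\ref{main}). $\square$

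The derivation in Sec.~\ref{low} proves the following.

\begin{theorem}\label{t2}
For the Coulombic system in standard units with any $N\ge3$, crossings begin at excitation energy $E=\frac14$. For $E\le\frac13$, all LCEs vanish on every non-grazing orbit. For every $E\in(\frac13,\frac58)$ there is a periodic orbit with the positive exponent given by Eqs.~(\ref{Etau}) and (\ref{po}). This exponent tends to $\pi^{-1}\ln2$ as $E\downarrow\frac13$.
\end{theorem}

\section{Discussion and Conclusions}\label{disc}

Theorem~\ref{t1} settles several questions on which small simulations could give only indications.

\textbf{(a)} With free boundaries, neither $\lambda_S\propto N$ \cite{BFS} nor $\lambda_S\propto N^{4/5}$ \cite{TG} is the asymptotic law. By Markov's inequality, the fraction of the energy surface on which $\lambda_S\ge cN^{4/5}$ tends to zero for every $c>0$. This does not conflict with the data for $N\le256$, where the logarithm and the unspecified constant matter.

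\textbf{(b)} In the periodic gravitational system, $\lambda_S/N$ tends to zero in the homogeneous phase, in the clustered phase and at the critical point. Its Vlasov limit therefore cannot signal the transition. The mean number of exponents above any fixed positive rate is $O(N^{3/4}\ln N)$. If the spectrum is a fixed nonzero profile in $p/N$ multiplied by $\lambda_1$, as the observations of Ref.~\cite{KM} might suggest, then $\lambda_1$ must vanish as well. Conversely, if $\lambda_1$ stays bounded away from zero, it does not represent the bulk of the spectrum.

\textbf{(c)} In the Coulombic system, $\lambda_S/N$ cannot have a plateau of nonzero height extending to infinite temperature, even if $N\to\infty$ is taken first.

Theorem~\ref{t2} shows that crossings alone do not cause chaos. For $N=3$, in the energy convention of Ref.~\cite{KM3}, its two thresholds are $-3/2$ and $-4/3$. That work observed the first crossings at $-1.500$, apparently integrable motion above this value, and the first chaos near $-1.35$. The theorem explains the integrable interval, gives its exact endpoint and extends it to all $N$.

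Our estimates of $\lambda_S$ are upper bounds only. We have not proved that $\lambda_1>0$ on a set of positive Liouville measure; the corresponding statement for the standard map has only recently been announced \cite{OAI,Sli}. Nor do we show that $\lambda_1$ itself tends to zero. The exponent $1/4$ results from balancing a shear cost $\mu$ against a fluctuation cost $\sqrt\epsilon/\mu$. Treating the fluctuations as white noise, in the spirit of Ref.~\cite{Firpo}, suggests that the optimal exponent is $1/3$. This remains a conjecture, since our argument does not use the decay of time correlations.

\end{document}
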